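\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,bm,enumitem}
\usepackage[all]{xy}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\Ch}{{\mathrm C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\cl}[1]{\langle #1\rangle}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
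\numberwithin{equation}{section}

\title{{\bf Splittings and rational spheres via $\aone$-homology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field in which $-1$ is a sum of squares. Asok, Fasel and Hopkins proved that $SL_n$ is a product of motivic spheres once $(n-1)!$ is inverted, and they described the split affine quadrics rationally in terms of motivic Eilenberg--Mac Lane spaces. We give short proofs of both theorems that need no theory of localization or nilpotence for spaces. The splitting follows from Suslin's factorial theorem by Mayer--Vietoris. The even-dimensional spheres, including the projective line, are reduced to the odd-dimensional ones by Ganea's fiber sequence.
\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{footnotesize}

\section{Introduction}
In this paper we give short proofs of the two main theorems of Asok, Fasel and Hopkins \cite[Theorems 3 and 5]{AFH}, which carry classical results of J.-P. Serre \cite{Serre} over to $\aone$-homotopy theory. For a subring $R\subset\Q$, call a map of spaces an {\em $R$-equivalence} if it induces an isomorphism on $\aone$-homology sheaves with coefficients in $R$. These are exactly the $R$-$\aone$-weak equivalences of \cite[Definition 4.3.1]{AFH}, in terms of which both theorems are stated.

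The original proofs, which are the only ones we know of, go through homotopy sheaves. They therefore depend on showing that certain fiber sequences survive first $\aone$-localization and then $R$-localization. We stay in homology. Each fibration below is formed before any localization, and serves only to write its total space as a colimit of products. Chains respect colimits and products, so the question of preserving fiber sequences never arises.

Section~\ref{s:equivalences} turns this remark into a criterion for a map to be an $R$-equivalence. It also contains our one computation, an elementary analysis of the power maps of $\gm$. Section~\ref{s:applications} deduces the theorems. Let $Q_{2n-1}$ be the affine quadric $\sum_{i=1}^n x_iy_i=1$, which is $\aone$-weakly equivalent to $\A^n\setminus 0$, and let $Q_{2n}$ be the affine quadric $\sum_{i=1}^n x_iy_i=z(1-z)$.

\begin{thmintro}[See Theorem~\ref{thm:splitting}]
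\label{thmintro:splitting}
Let $k$ be a field in which $-1$ is a sum of squares. For each $n\geq 2$ there is a $\Z[\frac{1}{(n-1)!}]$-equivalence
\[
Q_3\times Q_5\times\cdots\times Q_{2n-1}\longrightarrow SL_n.
\]
\end{thmintro}

\begin{remintro}
As in \cite{AFH}, the map is a product of Suslin matrices. The verification there uses Morel's computation of the endomorphisms of motivic spheres, affine representability of torsors, and the behavior of $R$-localization on fiber sequences. We replace these by one observation: over the standard open sets of $\A^n\setminus 0$, the map in the inductive step is, up to affine-space factors, a product of power maps and an identity map.
\end{remintro}

\begin{thmintro}[See Theorems~\ref{thm:odd} and \ref{thm:even}]
\label{thmintro:spheres}
Let $k$ be a field in which $-1$ is a sum of squares, and let $n\geq 1$.
\begin{enumerate}
\item The fundamental class $Q_{2n-1}\to K(\Z(n),2n-1)$ is a $\Q$-equivalence. For $n=1$ it is a weak equivalence.
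\item The fundamental class $Q_{2n}\to K(\Z(n),2n)$ lifts to a $\Q$-equivalence from $Q_{2n}$ to the homotopy fiber of the squaring map $K(\Z(n),2n)\to K(\Z(2n),4n)$. That is, these two maps form a rational $\aone$-fiber sequence.
\end{enumerate}
\end{thmintro}

\begin{remintro}
For (1) we keep the idea of \cite{AFH}, which is to compare the splitting of $SL$ with the decomposition of rational K-theory. We do not need to compute $SK_1(Q_{2n-1})$ or the motivic cohomology of $SL_n$. The original proof of (2) uses the $\aone$-EHP sequence \cite{WW}, the Hopf invariant of a Whitehead square \cite{AWW} and, for $n=1$, localization of nilpotent spaces that are not simple. Here (2) is a formal consequence of (1), by the same argument for all $n$.
\end{remintro}

Beyond standard facts about the $\aone$-derived category, motivic spheres and motivic cohomology, the proofs have two inputs, and both are inputs of \cite{AFH} as well. They are Suslin's theorem on unimodular rows (Theorem~\ref{thm:suslin}) and the classical description of K-theory by matrices and, rationally, by motivic cohomology (Theorem~\ref{thm:ktheory}). Morel's structure theory for $\aone$-homotopy sheaves appears only in Section~\ref{ss:sheaves}, after both theorems are proved, where we translate them into statements about those sheaves.

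\begin{remintro}
The general theory of nilpotent motivic spaces and their localizations has other uses, for instance in \cite{ABH,BH}. We neither use nor reprove it. The $\pone$-stable counterpart of Theorem~\ref{thmintro:spheres}(1), due to Morel and Cisinski--D\'eglise \cite[\S 16]{CD}, is not used either.
\end{remintro}

\subsubsection*{Acknowledgements}
Several ideas besides those taken from \cite{AFH} are borrowed. Lemma~\ref{lem:localdegree} is a homological form of the principle that a degree is a sum of local degrees; for its motivic versions see Morel \cite{Morel}, Cazanave \cite{Cazanave} and Kass--Wickelgren \cite{KW}. The degrees of the power maps are known from \cite[Lemma 3.14]{Morel}; see also \cite[\S 2.1]{AFH2}. The fiber sequence in Lemma~\ref{lem:ganea} is Ganea's \cite{Ganea}, and appears in motivic settings in \cite{DH,ABH}. The rest of that lemma is a form of the classical computation of the Hopf invariant of a Hopf construction. Proposition~\ref{prop:whitehead} is the usual Postnikov tower proof of Whitehead's theorem; compare \cite[Remark 5.4]{ABH}.

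\subsubsection*{Preliminaries/Notation}
Throughout, $k$ is a field in which $-1$ is a sum of squares, and $R$ is a subring of $\Q$. A {\em space} is a simplicial presheaf on smooth $k$-schemes, taken up to Nisnevich local weak equivalence; equivalently, it is an object of the Nisnevich $\infty$-topos. Limits, colimits, fibers and connectedness are meant in this homotopy theory, {\em before} $\aone$-localization. In particular, colimits commute with base change, and the target of a locally surjective map is the colimit of its \v{C}ech nerve \cite[\S\S 6.1--6.2]{Lurie}. We write $\Sigma$ and $\Omega$ for simplicial suspension and loops, and $\mathscr X*\mathscr Y$ for the join, i.e., the pushout of $\mathscr X\leftarrow\mathscr X\times\mathscr Y\to\mathscr Y$.

There are $\aone$-weak equivalences $Q_{2n-1}\simeq\A^n\setminus 0\simeq\Sigma^{n-1}\gm^{\wedge n}$ and $Q_{2n}\simeq\Sigma Q_{2n-1}$ \cite[Theorem 2]{ADF}. We point $Q_{2n-1}$ by $x=y=(0,\ldots,0,1)$.

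\section{Equivalences in $\aone$-homology}
\label{s:equivalences}
In Section~\ref{ss:local} we list the formal properties of $R$-equivalences and show that they can be recognized locally on a base. In Section~\ref{ss:power} we treat the power maps of $\gm$. This is the only step that uses the hypothesis on $k$ directly.

\subsection{Recognizing $R$-equivalences}
\label{ss:local}
Let $\mathrm D$ be the $\aone$-localization of the derived category of Nisnevich sheaves of $R$-modules; see \cite[\S 6.2]{Morel} or \cite[\S 5.2]{CD}. For a space $\mathscr X$, let $\Ch(\mathscr X)\in\mathrm D$ be the image of the chain complex $R[\mathscr X]$. A map $f$ is an $R$-equivalence precisely when $\Ch(f)$ is invertible. The functor $\Ch$ preserves colimits and takes finite products to tensor products. The following properties are immediate.
\begin{enumerate}[label=(E\arabic*)]
\item $R$-equivalences satisfy two-out-of-three, and are closed under retracts, colimits and finite products. Hence they are closed under suspensions and joins.
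\item Every $\aone$-weak equivalence is an $R$-equivalence. So is every map that induces $R$-homology isomorphisms on stalks.
\item An $R$-equivalence induces isomorphisms on hypercohomology with coefficients in any $\aone$-local complex of sheaves of $R$-modules.
\end{enumerate}
By Serre's theorem \cite{Serre}, (E2) applies to any map that is stalkwise a map of connected simple spaces inducing an isomorphism on $\pi_*\otimes R$.

\begin{lem}
\label{lem:local}
A map $g:\mathscr E'\to\mathscr E$ of spaces over $\mathscr B$ is an $R$-equivalence in each of the following cases.
\begin{enumerate}
\item $\mathscr B$ is a smooth scheme with an open cover $U_1,\ldots,U_n$, and $g$ restricts to an $R$-equivalence over $U_I=\bigcap_{i\in I}U_i$ for every non-empty set $I$ of indices.
\item $\mathscr B$ is pointed and connected, and $g$ restricts to an $R$-equivalence $g_0$ on the fibers over the base-point.
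\end{enumerate}
\end{lem}

\begin{proof}
The space $\mathscr B$ is the colimit of the \v{C}ech nerve of $\coprod U_i\to\mathscr B$ in case (1), and of $\ast\to\mathscr B$ in case (2). Hence $g$ is the colimit of its base changes to the terms of that nerve. In case (1) these terms are disjoint unions of schemes $U_I$. In case (2) they are the spaces $(\Omega\mathscr B)^m$, mapping to $\mathscr B$ through the base-point, so the base changes are $\mathrm{id}\times g_0$. Now apply (E1).
\end{proof}

\subsection{Self-maps of $\pone$ and $\gm$}
\label{ss:power}
Let $L$ be the fiber of $\Ch(\pone)\to\Ch(\ast)$. A rational function $f\in k(x)$ induces an element $[f]$ of the $R$-algebra $\operatorname{End}_{\mathrm D}(L)$. The group $SL_2(k)$ acts trivially on $L$, because it is generated by elementary matrices and these are $\aone$-homotopic to the identity. For $u\in k^\times$ put $\cl{u}=[ux]$. Then $\cl{uv}=\cl{u}\cl{v}$, and the matrix $\operatorname{diag}(u,u^{-1})$ shows that $\cl{u^2}=1$.

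At a rational point $z$ of $\pone$ we use the coordinate $s_z=x-z$, or $s_\infty=-1/x$. Each of these is given by an element of $SL_2(k)$.

\begin{lem}
\label{lem:localdegree}
Let $f\in k(x)$ be non-constant. Suppose that its fiber over a rational point $y$ consists of rational points $z_1,\ldots,z_r$, and let $a_is_{z_i}^{e_i}$ be the leading term of $s_y\circ f$ at $z_i$. Then $[f]=\sum_i\cl{a_i}[x^{e_i}]$.
\end{lem}

\begin{proof}
For a finite set $Z$ of rational points, let $L_Z$ be the cofiber of $\Ch(\pone\setminus Z)\to\Ch(\pone)$. By Zariski excision, $L_Z$ can be computed in any open neighborhood of $Z$, and $L_Z=\bigoplus_{z\in Z}L_z$. Each map $L\to L_z$ is invertible, since $\pone\setminus z\cong\aone$. Thus $[f]$ is the composite
\[
L\longrightarrow\bigoplus_i L_{z_i}\longrightarrow L_y\cong L,
\]
a sum of $r$ terms of which the $i$-th depends only on the germ of $f$ at $z_i$.

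To compute this term we use $SL_2(k)$ to arrange that $z_i=y=0$. Then $f=x^{e_i}g(x)$, where $g$ is a unit on an open neighborhood $V\subset\aone$ of $0$ and $g(0)=a_i$. The function $x^{e_i}g(tx)$ is regular on the open neighborhood $\{(x,t):tx\in V\}$ of $0\times\aone$, and it vanishes exactly on $0\times\aone$. By excision it defines an $\aone$-homotopy between the endomorphisms of $L_0$ induced by $f$ and by $a_ix^{e_i}$. The latter is $\cl{a_i}[x^{e_i}]$.
\end{proof}

\begin{prop}
\label{prop:power}
If $m\geq 1$ and $2m$ is invertible in $R$, then $x\mapsto x^m$ is an $R$-equivalence $\gm\to\gm$.
\end{prop}

\begin{proof}
Let $c\in k\setminus\{0,-1\}$ and $f=x-c/x$. We apply Lemma~\ref{lem:localdegree} to the fiber $\{\infty,0\}$ over $\infty$ and to the fiber $\{1,-c\}$ over $1-c$. Since
\[
-\frac1f=\frac{x}{c-x^2}\qquad\text{and}\qquad f-(1-c)=\frac{(x-1)(x+c)}{x},
\]
all four points are simple. The leading coefficients are $1$ and $1/c$ in the first fiber, and $1+c$ and $(1+c)/c$ in the second. Therefore
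\[
1+\cl{c}=[f]=\cl{1+c}(1+\cl{c}).
\]
As $2$ is invertible, $\cl{c}=1$ implies $\cl{1+c}=1$. Writing $s+a^2=a^2(1+s/a^2)$, we see by induction that $\cl{s}=1$ for every non-zero sum of squares $s$. In particular $\cl{-1}=1$.

For $m\geq 2$, the monic polynomials $x^{m-1}(x-t)$ form an $\aone$-homotopy of self-maps of $\pone$. Applying Lemma~\ref{lem:localdegree} over $0$ gives
\[
[x^m]=[x^{m-1}(x-1)]=\cl{-1}[x^{m-1}]+1=[x^{m-1}]+1.
\]
So $[x^m]=m$, which is invertible. Finally, $x^m$ acts on the cofiber sequence $\Ch(\gm)\to\Ch(\aone)\to L_0$. It acts invertibly on the last two terms, and hence on the first.
\end{proof}

\section{Applications}
\label{s:applications}
We prove Theorem~\ref{thmintro:splitting} in Section~\ref{ss:splitting} using the first case of Lemma~\ref{lem:local}, and deduce Theorem~\ref{thmintro:spheres}(1) in Section~\ref{ss:odd}. The second case of the lemma gives Theorem~\ref{thmintro:spheres}(2) in Section~\ref{ss:even}. Section~\ref{ss:sheaves} records the consequences for homotopy sheaves.

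\subsection{Splitting the special linear group}
\label{ss:splitting}
\begin{thm}[{Suslin \cite[Theorem 2]{Suslin}}]
\label{thm:suslin}
If $n\geq 2$ and $(a_1,\ldots,a_n)$ is a unimodular row over a commutative ring $A$, then $(a_1,a_2,a_3^2,\ldots,a_n^{n-1})$ is a row of a matrix in $SL_n(A)$.
\end{thm}

Let $r:SL_n\to\A^n\setminus 0$ send a matrix to its last row, and let $H$ be the subgroup $r^{-1}(0,\ldots,0,1)$. Then $r$ is a torsor for the left action of $H$, and it has a section over each of the open sets $U_i=\{x_i\neq 0\}$. As a scheme $H\cong SL_{n-1}\times\A^{n-1}$, so the inclusion $SL_{n-1}\subset H$ of the upper left block is an $\aone$-weak equivalence. Define
\[
\psi:Q_{2n-1}\longrightarrow\A^n\setminus 0,\qquad \psi(x,y)=(x_1,x_2,x_3^2,\ldots,x_n^{n-1}).
\]
Theorem~\ref{thm:suslin}, applied to the coordinate ring of $Q_{2n-1}$, provides a morphism $S_n:Q_{2n-1}\to SL_n$ with $r\circ S_n=\psi$. Its value at the base-point lies in $H(k)$. Multiplying on the left by the inverse of this value, we may assume that $S_n$ is pointed.

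\begin{thm}
\label{thm:splitting}
If $n\geq 2$ and $(n-1)!$ is invertible in $R$, then
\[
\Phi_n:Q_3\times\cdots\times Q_{2n-1}\longrightarrow SL_n,\qquad (q_2,\ldots,q_n)\longmapsto S_2(q_2)\cdots S_n(q_n),
\]
is an $R$-equivalence.
\end{thm}

\begin{proof}
We have $\Phi_n=\Phi_{n-1}\cdot S_n$, where $\Phi_1$ is the identity of a point. By induction and (E1), it suffices to show that the map $g(h,q)=hS_n(q)$ in the square
\[
\xymatrix{
H\times Q_{2n-1}\ar[r]^-{g}\ar[d] & SL_n\ar[d]^{r}\\
Q_{2n-1}\ar[r]^-{\psi} & \A^n\setminus 0
}
\]
is an $R$-equivalence. The square is cartesian because $r$ is an $H$-torsor. This torsor is trivial over each $U_I$, so the restriction of $g$ over $U_I$ is isomorphic to the product of $\mathrm{id}_H$ with $\psi^{-1}(U_I)\to U_I$.

Choose $i\in I$. Solving the equation of the quadric for $y_i$ identifies $\psi^{-1}(U_I)$ with $U_I\times\A^{n-1}$. Under this identification, $\psi$ is the projection to $U_I\cong\gm^{|I|}\times\A^{n-|I|}$ followed by a product of power maps with exponents at most $n-1$. An exponent greater than $1$ occurs only if $n\geq 3$, and then $2$ is invertible in $R$. By Proposition~\ref{prop:power}, $\psi^{-1}(U_I)\to U_I$ is an $R$-equivalence. Lemma~\ref{lem:local}(1) completes the proof.
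\end{proof}

\subsection{Odd-dimensional quadrics}
\label{ss:odd}
For the remaining statements we may assume that $k$ is perfect. Indeed, an imperfect field contains a finite field $\mathbb F_p$, in which $-1$ is a sum of squares. Base change from $\mathbb F_p$ to $k$ commutes with $\Ch$, and it preserves fibers, $\aone$-local spaces and motivic Eilenberg--Mac Lane spaces \cite[\S 4 and Appendix A]{Hoyois15}.

\subsubsection*{Motivic cohomology and K-theory}
We recall some facts from \cite{MVW} and \cite[\S 2]{Voevodsky}. The complex $\Z(q)$ is $\aone$-local and has no cohomology sheaves above degree $q$. Hence $K(\Z(q),p)$ is connected for $p>q$, and $H^p(X,\Z(q))=0$ for $p>q+\dim X$. Also $K(\Z(1),1)=\gm$.

By the suspension isomorphisms, the reduced motivic cohomology of $\Sigma^{p-q}\gm^{\wedge q}$ is free over the motivic cohomology of $k$ on one generator of bidegree $(p,q)$. This is the {\em fundamental class} $\iota$. It is unique up to sign, and compatible with suspension and external products. In particular, for $i,n\geq 2$,
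\begin{equation}
\label{eqn:cohomology}
H^{2i-1}(Q_{2n-1},\Q(i))\cong H^{2(i-n)}(k,\Q(i-n))=\begin{cases}\Q&\text{if } i=n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $\mathscr K$ be the algebraic K-theory space, which is $\aone$-local. Let $\Sing\mathscr X=|\mathscr X(-\times\Delta^\bullet)|$ be the singular construction; the map $\mathscr X\to\Sing\mathscr X$ is an $\aone$-weak equivalence \cite{MV}.

\begin{thm}
\label{thm:ktheory}
Let $k$ be a perfect field.
\begin{enumerate}
\item \textup{(Gersten; see \cite[Theorem IV.11.8]{Weibel}.)} The canonical map $GL\to\Omega\mathscr K$ induces a weak equivalence $(\Sing GL)(X)\to\Omega\mathscr K(X)$ for every smooth affine $X$.
\item \textup{(Bloch \cite{Bloch}, Levine \cite{Levine}; in this form, \cite[6.2.3.9--6.2.3.10]{Riou}.)} The Chern character is a pointed map $\mathscr K\to\prod_{i\geq 0}K(\Q(i),2i)$ that induces isomorphisms $K_j(X)\otimes\Q\cong\prod_iH^{2i-j}(X,\Q(i))$ for all smooth $X$ and all $j\geq 0$.
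\end{enumerate}
\end{thm}

Set $\mathscr E_i=K(\Q(i),2i-1)$ and $\mathscr E=\prod_{i\geq 2}\mathscr E_i$. Looping the Chern character and restricting to $SL=\colim SL_n$ gives a map $\ch=(\ch_i):SL\to\mathscr E$. On matrices over a smooth affine scheme, $\ch_i$ is induced by a homomorphism defined on $K_1$, so
\begin{equation}
\label{eqn:additive}
\ch_i(gg')=\ch_i(g)+\ch_i(g').
\end{equation}

\begin{cor}
\label{cor:ch}
The map $\ch:SL\to\mathscr E$ is a $\Q$-equivalence.
\end{cor}

\begin{proof}
The map factors through $\Sing SL$. The stalks of $\Sing SL$ are connected, since $SL$ of a local ring is generated by elementary matrices. For fixed $X$ and $j$, only finitely many of the groups $\pi_j\mathscr E_i(X)$ are non-zero, so the stalks of $\mathscr E$ are connected too. Now $\Sing GL\cong\Sing SL\times\gm$ as spaces, and both $\gm$ and the omitted factors $\Omega K(\Q(i),2i)$, $i=0,1$, are discrete. By Theorem~\ref{thm:ktheory}, $\Sing SL\to\mathscr E$ is therefore stalkwise a map of connected $h$-spaces that induces an isomorphism on rational homotopy groups. Apply (E2).
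\end{proof}

\subsubsection*{The fundamental class}
\begin{thm}
\label{thm:odd}
The map $\iota:Q_{2n-1}\to K(\Z(n),2n-1)$ is a weak equivalence for $n=1$, and a $\Q$-equivalence for every $n\geq 1$.
\end{thm}

\begin{proof}
For $n=1$ both spaces are $\gm$ and the map is $x\mapsto x^{\pm1}$. Let $n\geq 2$. Put $P_N=Q_3\times\cdots\times Q_{2N-1}$, and form $\mathscr P=\colim P_N$ using the base-points. The $\Q$-equivalences $\Phi_N$ are compatible, because the $S_N$ are pointed. Composing their colimit with $\ch$ gives a $\Q$-equivalence $\theta:\mathscr P\to\mathscr E$. Set $f=\ch_n(S_n)$, and consider the diagram
\[
\xymatrix{
Q_{2n-1}\ar[r]\ar[d]_{f} & \mathscr P\ar[r]\ar[d]^{\theta} & Q_{2n-1}\ar[d]^{f}\\
\mathscr E_n\ar[r] & \mathscr E\ar[r] & \mathscr E_n,
}
\]
in which each row is the inclusion of a factor followed by the projection onto it.

By \eqref{eqn:cohomology}, $\ch_i(S_j)=0$ for $i\neq j$. Hence the left square commutes up to homotopy. Together with \eqref{eqn:additive}, the same vanishing shows that the right square commutes up to homotopy on each $P_N$. It then does so on $\mathscr P$: the inclusions $P_N\subset P_{N+1}$ have retractions, so the Milnor sequence for the cohomology of $\mathscr P$ has no $\lim^1$ term. Thus $f$ is a retract of $\theta$, and so it is a $\Q$-equivalence.

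By (E3), $f$ is not null, since $Q_{2n-1}$ has non-zero reduced rational motivic cohomology. So $f=\lambda\iota$ for some $\lambda\in\Q^\times$, by \eqref{eqn:cohomology}. In other words, $f$ is the composite
\[
Q_{2n-1}\stackrel{\iota}{\longrightarrow}K(\Z(n),2n-1)\longrightarrow\mathscr E_n\stackrel{\lambda}{\longrightarrow}\mathscr E_n.
\]
The middle map is a $\Q$-equivalence by (E2), and the last map is invertible. Hence $\iota$ is a $\Q$-equivalence.
\end{proof}

\subsection{Even-dimensional quadrics}
\label{ss:even}
The {\em pushout product} of maps $\mathscr A\to\mathscr X$ and $\mathscr A'\to\mathscr X'$ is the map
\[
(\mathscr A\times\mathscr X')\cup_{\mathscr A\times\mathscr A'}(\mathscr X\times\mathscr A')\longrightarrow\mathscr X\times\mathscr X'.
\]
Its cofiber is naturally the smash product of the two cofibers. Taking both maps to be $\mathscr G\to\ast$, we obtain a natural identification $\Sigma(\mathscr G*\mathscr G)\simeq\Sigma\mathscr G\wedge\Sigma\mathscr G$.

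\begin{lem}
\label{lem:ganea}
Let $\mu:\mathscr B\wedge\mathscr B\to\mathscr Z$ be a map of pointed spaces, and let $\mathscr F$ be the fiber of its restriction $\mathscr B\to\mathscr Z$ to the diagonal. Put $\mathscr G=\Omega\mathscr B$. The counit $\varepsilon:\Sigma\mathscr G\to\mathscr B$ has fiber $\mathscr G*\mathscr G$. It lifts to a map $\Sigma\mathscr G\to\mathscr F$ over $\mathscr B$ such that the induced map of fibers $\beta:\mathscr G*\mathscr G\to\Omega\mathscr Z$ is adjoint to $\mu\circ(\varepsilon\wedge\varepsilon)$.
\end{lem}

\begin{proof}
Consider the diagram
\[
\xymatrix{
\mathscr G*\mathscr G\ar[r]\ar[d] & \Sigma\mathscr G\ar[r]\ar[d]^{\varepsilon} & \mathscr B\vee\mathscr B\ar[r]\ar[d] & \ast\ar[d]\\
\ast\ar[r] & \mathscr B\ar[r]^-{\Delta} & \mathscr B\times\mathscr B\ar[r] & \mathscr Z.
}
\]
The right square is given by $\mu$, and the other two squares are defined to be cartesian. To identify their corners, write $\mathscr B\vee\mathscr B$ as the pushout of $\mathscr B\times\ast\leftarrow\ast\to\ast\times\mathscr B$, and recall that colimits commute with base change. Base change along $\Delta$ yields $\ast\leftarrow\ast\times_{\mathscr B}\ast\to\ast$, whose pushout is $\Sigma\mathscr G$ with its map $\varepsilon$. Base change to the base-point yields $\mathscr G\leftarrow\mathscr G\times\mathscr G\to\mathscr G$, whose pushout is $\mathscr G*\mathscr G$.

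The two right squares together define the lift $\Sigma\mathscr G\to\mathscr F$, and the outer rectangle defines $\beta$. So the adjoint of $\beta$ is the map between the cofibers of the outer vertical arrows. Now view the cartesian square defining $\mathscr G$ as a morphism from the arrow $\mathscr G\to\ast$ to the arrow $\ast\to\mathscr B$. This morphism induces $\varepsilon$ on cofibers. By the description just given, its pushout product with itself is the composite of the two left squares, which therefore induces $\varepsilon\wedge\varepsilon$ on cofibers. The right square induces $\mu$.
\end{proof}

\begin{thm}
\label{thm:even}
Let $n\geq 1$, and let $\mathscr F$ be the fiber of the squaring map $K(\Z(n),2n)\to K(\Z(2n),4n)$. The fundamental class of $Q_{2n}$ lifts to a $\Q$-equivalence $Q_{2n}\to\mathscr F$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:ganea} to $\mathscr B=K(\Z(n),2n)$, $\mathscr Z=K(\Z(2n),4n)$ and the product pairing $\mu$. Write $Q=Q_{2n-1}$. By Theorem~\ref{thm:odd}, the map $\iota:Q\to\mathscr G=K(\Z(n),2n-1)$ is a $\Q$-equivalence. By (E1), so are $\Sigma\iota$ and $\iota*\iota$. Note that $\varepsilon\circ\Sigma\iota$ is the fundamental class of $\Sigma Q\simeq Q_{2n}$.

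The space $Q*Q\simeq\Sigma(Q\wedge Q)$ is $\aone$-weakly equivalent to $Q_{4n-1}$. By the lemma, the composite
\[
Q*Q\stackrel{\iota*\iota}{\longrightarrow}\mathscr G*\mathscr G\stackrel{\beta}{\longrightarrow}K(\Z(2n),4n-1)
\]
is adjoint to the external square of the fundamental class of $\Sigma Q$. Hence it is a fundamental class of $Q*Q$, and it is a $\Q$-equivalence by Theorem~\ref{thm:odd} with $2n$ in place of $n$. It follows that $\beta$ is a $\Q$-equivalence.

Since $\mathscr B$ is connected, Lemma~\ref{lem:local}(2) shows that $\Sigma\mathscr G\to\mathscr F$ is a $\Q$-equivalence. As $\mathscr F$ is $\aone$-local, the composite $\Sigma Q\to\Sigma\mathscr G\to\mathscr F$ determines the required map from $Q_{2n}$.
\end{proof}

\begin{rem}
Every pointed lift is a $\Q$-equivalence. Two such lifts differ by a class $a\cdot\iota\in\tilde H^{4n-1}(Q_{2n},\Z(2n))$ with $a\in H^{2n-1}(k,\Z(n))$. This class extends to a map $\mathscr B\to\Omega\mathscr Z$, and translation by that map is an automorphism of $\mathscr F$ carrying one lift to the other.
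\end{rem}

\subsection{On $\aone$-homotopy sheaves}
\label{ss:sheaves}
Theorems~\ref{thmintro:splitting} and \ref{thmintro:spheres} are now proved. We close by recovering what they say about homotopy sheaves. A pointed $\aone$-connected space is {\em $\aone$-simple} if $\bpi_1^{\aone}$ is abelian and acts trivially on the higher $\aone$-homotopy sheaves. Over a perfect field, Morel showed that each $\aone$-homotopy sheaf $\bpi$ of such a space is strictly $\aone$-invariant, meaning that all the spaces $K(\bpi,j)$ are $\aone$-local \cite[Theorems 5.46 and 6.1]{Morel}. The same then holds for the filtered colimit $\bpi\otimes R$.

\begin{prop}
\label{prop:whitehead}
Over a perfect field, a pointed $R$-equivalence $f:\mathscr X\to\mathscr Y$ of $\aone$-simple spaces induces isomorphisms on $\bpi_i^{\aone}\otimes R$ for all $i\geq 1$.
\end{prop}

\begin{proof}
We may assume that $\mathscr X$ and $\mathscr Y$ are $\aone$-local. Call a space $\mathscr W$ {\em local} if $\operatorname{Map}(-,\mathscr W)$ inverts $R$-equivalences. Local spaces are closed under limits. By (E3), they include the spaces $K(\bpi_i\otimes R,j)$, where $\bpi_i=\bpi_i(\mathscr X)$.

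As $\mathscr X$ is simple, its $i$-th Postnikov section $\mathscr X_i$ is the fiber of a map $\mathscr X_{i-1}\to K(\bpi_i,i+1)$. Starting from a point, we construct maps $\mathscr X_i\to\mathscr X_i'$ to simple local spaces which tensor the homotopy sheaves with $R$. Given $\mathscr X_{i-1}\to\mathscr X_{i-1}'$, this map is an $R$-equivalence by (E2). So $\mathscr X_{i-1}\to K(\bpi_i\otimes R,i+1)$ extends over $\mathscr X'_{i-1}$, and we let $\mathscr X_i'$ be the fiber of the extension.

Postnikov towers converge in the Nisnevich topology \cite[\S 2 Theorem 1.37]{MV}. Hence $\mathscr X'=\lim\mathscr X_i'$ is a simple local space with homotopy sheaves $\bpi_i\otimes R$, and $\mathscr X\to\mathscr X'$ is an $R$-equivalence. Construct $\mathscr Y'$ in the same way. Then $f$ induces an $R$-equivalence $\mathscr X'\to\mathscr Y'$ of local spaces, which is a weak equivalence by the Yoneda lemma.
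\end{proof}

The spaces $SL_n$, $Q_3\cong SL_2$ and $K(\Z(n),2n-1)$ for $n\geq 2$ are $\aone$-connected $h$-spaces. The quadrics $Q_m$ with $m\geq 4$ are $\aone$-simply connected \cite[Theorem 6.38]{Morel}, as is $\mathscr F$ for $n\geq 2$. Thus Proposition~\ref{prop:whitehead} applies to the maps of Theorems~\ref{thm:splitting}, \ref{thm:odd} and \ref{thm:even} whenever $n\geq 2$.

For $n=1$, the map of Theorem~\ref{thm:even} is the map $\Sigma\gm\to\mathscr F$ over $B\gm$. Fibers over an $\aone$-local base commute with $\aone$-localization \cite[Proposition 3.15]{Hoyois17}, and the proposition applies to the map of fibers $Q_3\simeq\gm*\gm\to K(\Z(2),3)$. So $Q_2\to\mathscr F$ is a rational isomorphism on $\bpi_i^{\aone}$ for $i\geq 2$. On $\bpi_1^{\aone}$ it is a morphism of extensions of $\gm$ that is a rational isomorphism on the kernels.

\end{document}
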